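\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\hh}{\mathtt{h}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\DPd}{\mathbf{D}_\Xi^\star}
\newcommand{\SPd}{S_{W/W_\Xi}^\star}
\newcommand{\lbr}{[\hspace{-1.5pt}[}
\newcommand{\rbr}{]\hspace{-1.5pt}]}
\newcommand{\ev}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ass}[theo]{Assumption}

\numberwithin{equation}{section}

\begin{document}

\title[Opposite cells and oriented cohomology]{Opposite cells and the equivariant oriented cohomology of flag varieties}
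\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F43, 14M15, 55N22}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $G$ be a split reductive group over a field $k$, let $T$ be a split maximal torus, and let $P\supseteq T$ be a parabolic subgroup, given by a set $\Xi$ of simple roots. For an equivariant oriented cohomology theory $\hh$, Calm\`es, Zainoulline and Zhong \cite[Theorem~8.11]{CZZ3} proved that restriction to the $T$-fixed points maps $\hh_T(G/P)$ isomorphically onto $\DPd$, the dual of a parabolic quotient of the formal affine Demazure algebra $\DD$. We give a short proof of their theorem under the same hypotheses (Theorem~\ref{main_theo}).

The statement extends the descriptions of equivariant cohomology and $K$-theory due to Arabia \cite{Ar} and to Kostant and Kumar \cite{KK86,KK90}. The proof in \cite{CZZ3} matches two bases. An explicit study of $\PP^1$ gives the restrictions of the classes of Bott--Samelson varieties to the fixed points. The fact that these restrictions form a basis of $\DPd$ is then imported from \cite[Theorems~12.4 and~14.3, Lemma~15.1]{CZZ2}, which build on the structure theory of $\DD$ in \cite{CZZ1}. The later papers known to us that need the theorem, for instance \cite{CNZ} and \cite{DZ}, quote it.

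Our proof uses neither Bott--Samelson varieties nor this structure theory. Let $S=\hh_T(\pt)$. Unwinding the definition, $\DPd$ is the set of $S$-valued functions $f$ on the fixed points for which certain fractional combinations $\ev{f}{Y_I}$ of the values of $f$, indexed by words $I$ in the simple roots, belong to $S$. Number the fixed points $v_1,\dots,v_N$ by increasing length.
\medskip

The argument has three steps:
\begin{enumerate}[leftmargin=*]
\item Proposition~\ref{cells_prop}: the localization sequences of the opposite Schubert cells give generators $\xi_j$ of $\hh_T(G/P)$ that vanish before $v_j$ and whose value at $v_j$ is an Euler class $x_{v_j}$. So restriction to the fixed points is injective.
\item Lemma~\ref{integral_lem}: for a cohomology class $\xi$, the element $\ev{\xi}{Y_I}$ is a value of another cohomology class. So the image is contained in $\DPd$.
\item Lemma~\ref{leading_lem}: if $f$ vanishes before $v_j$ and $I$ is a reduced word for $v_j$, then $\ev{f}{Y_I}=f(v_j)/x_{v_j}$, with the same $x_{v_j}$. So any $f\in\DPd$ can be brought to zero by subtracting multiples of $\xi_1,\dots,\xi_N$ in turn.
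\end{enumerate}

Section~\ref{theory_sec} lists the axioms that we use. The computation of $\hh_T(\pt)$ is needed to state the theorem, so we include it, with proof, in section~\ref{point_sec}. Section~\ref{algebra_sec} contains the algebra and section~\ref{cells_sec} the geometry, and they are combined in section~\ref{main_sec}. Besides the axioms, we rely only on textbook facts about Weyl groups and the Bruhat decomposition, stated where they are used. Section~\ref{cons_sec} obtains as corollaries the basis theorems on which the earlier proof depends, together with some other results of \cite{CZZ3}. The Borel presentation of \cite[\S10]{CZZ3} is not treated here.
\medskip

Let us explain why the two usual difficulties with a general formal group law do not arise. First, the braid relations fail \cite{BE90}, so that $Y_I$ depends on the reduced word $I$ and a Schubert variety has no preferred class. But we only use the leading term of $Y_I$ and the first nonzero value of $\xi_j$, and these do not depend on any choice. Second, the coefficient ring is arbitrary, and the Chern classes of distinct roots need not be coprime. But the third step gives divisibility by the whole product $x_{v_j}$ at once, so we never have to assemble it from its factors.
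\medskip

The ingredients have a long history. Proving one inclusion with push-pull operators and the other with a triangular family of classes is the classical strategy for cohomology and $K$-theory; see \cite{Ar}, \cite[\S3]{KK90} and the account in \cite[\S\S2--3]{Kn}. Injectivity by induction over strata with regular Euler classes goes back to Atiyah and Bott \cite{AB83}. It was carried out for Chow groups by Brion \cite{Br} and for algebraic cobordism by Krishna \cite[\S7]{Kr}. Harada, Henriques and Holm \cite[\S\S2--4]{HHH} use the same induction for generalized theories in topology, and describe the image under a coprimality hypothesis. Lemma~\ref{push_lem} is the fixed point formula of \cite{AB84}; compare \cite[\S6]{PS}. The identities in section~\ref{algebra_sec} appear in \cite[\S3]{CPZ} and \cite[\S3]{CZZ2}, and are reproved here. A different geometric interpretation of $\DD$, as a convolution ring, is given in \cite{NPSZ}. Our contribution is to show that the classical strategy can be run from the axioms alone, with arbitrary lifts in place of Schubert classes, for every formal group law and all parabolic subgroups at once.

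%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Axioms on the cohomology theory} \label{theory_sec}

This section records the part of the definition in \cite[\S2]{CZZ3} that we need.
\medskip

Let $T$ be a split torus over $k$ with character lattice $\Lambda$, let $L_\lambda$ be the one-dimensional representation of weight $\lambda\in\Lambda$, and let $\pt=\Spec k$. A $T$-variety is smooth and quasi-projective, and morphisms of $T$-varieties are equivariant.

An equivariant oriented cohomology theory attaches to a $T$-variety $X$ a commutative ring $\hh_T(X)$, and takes disjoint unions to products. It has functorial pull-backs, and functorial push-forwards along projective morphisms that satisfy the projection formula. In particular, both are $\hh_T(\pt)$-linear. It also has restriction maps along group homomorphisms, and Chern classes. As usual, Chern classes commute with pull-backs and restrictions, and the total Chern class of a sum of line bundles $\mathcal L_i$ is $\prod_i(1+c_1(\mathcal L_i)t)$. We use the following axioms, numbered as in \cite{CZZ3}.

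\begin{description}[leftmargin=1.5em,itemsep=.5ex]
\item[A3 (Localization)] If $i\colon Z\to X$ is a closed embedding of $T$-varieties, then $\hh_T(Z)\xrightarrow{i_*}\hh_T(X)\to\hh_T(X\setminus Z)\to 0$ is exact.
\item[A4 (Homotopy invariance)] For a representation $V$ of $T$, the pull-back map $\hh_T(X)\to\hh_T(X\times V)$ is bijective.
\item[A6 (Torsors)] For a $T$-torsor $E\to Y$, restriction along $T\to\{1\}$ followed by pull-back is an isomorphism $\hh(Y)\to\hh_T(E)$, where $\hh=\hh_{\{1\}}$.
\item[A7, A9 (Trivial group)] The theory $\hh$ is oriented in the sense of \cite[Def.~1.1.2]{LM}, possibly without grading. So it satisfies the projective bundle theorem, and there is a formal group law $F$ over $R=\hh(\pt)$ with $c_1(\mathcal L\otimes\mathcal L')=c_1(\mathcal L)+_Fc_1(\mathcal L')$ in $\hh$.
\item[A8 (Self-intersection)] For $i$ as in A3, of codimension $d$ and with normal bundle $\mathcal N$, one has $i^*i_*(1)=c_d(\mathcal N)$.
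\end{description}

Let $\gamma\subseteq\hh_T(\pt)$ be the ideal generated by the classes $c_1(L_\lambda)$. Representations of $T$ are sums of characters, so the powers of $\gamma$ form the $\gamma$-filtration of \cite{CZZ3}. The first of the two standing hypotheses of that paper is the following.

\begin{ass} \label{complete_ass}
The ring $\hh_T(\pt)$ is $\gamma$-adically separated and complete.
\end{ass}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The coefficient ring} \label{point_sec}

This section identifies $\hh_T(\pt)$ with the formal group algebra $S=R\lbr\Lambda\rbr_F$ of \cite[\S2]{CPZ}. The result is \cite[Theorem~3.3]{CZZ3}, and the method is the usual approximation of the classifying space of $T$ by products of projective spaces \cite{To,EG}.
\medskip

Fix a basis $\lambda_1,\dots,\lambda_n$ of $\Lambda$. Then $S$ is the ring $R\lbr t_1,\dots,t_n\rbr$, with the distinguished elements
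\[
x_\lambda=(a_1\cdot_Ft_1)+_F\dots+_F(a_n\cdot_Ft_n)\qquad\text{for }\lambda=a_1\lambda_1+\dots+a_n\lambda_n .
\]
The reader may take this description \cite[Cor.~2.13]{CPZ} as the definition. An automorphism $w$ of $\Lambda$ acts continuously on the $R$-algebra $S$ by $w(x_\lambda)=x_{w\lambda}$.

\begin{prop} \label{point_prop}
There is an isomorphism of $R$-algebras $S\simeq\hh_T(\pt)$ taking $x_\lambda$ to $c_1(L_\lambda)$ for all $\lambda\in\Lambda$.
\end{prop}
\begin{proof}
Let $m\ge1$, $\tau_i=c_1(L_{\lambda_i})$ and $V_i=L_{\lambda_i}^{\oplus m}$. For a $T$-variety $Y$, let $z$ be the zero section of $Y\times V_i$. The map $z^*$ is bijective by A4, and $z^*z_*$ is multiplication by $\tau_i^m$ by A8 and the projection formula. So A3 gives $\hh_T(Y\times(V_i\setminus0))=\hh_T(Y)/(\tau_i^m)$. Apply this to each factor of $E=\prod_i(V_i\setminus0)$, which is a $T$-torsor over $(\PP^{m-1})^n$. With $J_m=(\tau_1^m,\dots,\tau_n^m)$, we obtain isomorphisms of $R$-algebras
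\[
\hh_T(\pt)/J_m\simeq\hh_T(E)\simeq\hh\big((\PP^{m-1})^n\big)\simeq S/(t_1^m,\dots,t_n^m),
\]
where $t_i$ corresponds to $c_1(\cO(1))$ on the $i$-th factor. The bundle $E\times L_\lambda$ descends to $\cO(a_1,\dots,a_n)$, so $c_1(L_\lambda)$ goes to $x_\lambda$ by A9. In particular, these isomorphisms are compatible as $m$ varies, and $\gamma^{nm}\subseteq J_m\subseteq\gamma^m$. Pass to the limit using Assumption~\ref{complete_ass}.
\end{proof}

From now on $S=\hh_T(\pt)$, and the only axioms used are A3, A4 and A8.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Demazure algebra and its duals} \label{algebra_sec}

We now define $\DPd$ and prove the two algebraic facts needed for the theorem.
\medskip

Let $G$ be a split reductive group with maximal torus $T$, roots $\Sigma$ and Weyl group $W$. Let $B\supseteq T$ be a Borel subgroup, with set of roots $\Sigma^+=-\Sigma^-$ and simple roots $\Pi$. A subset $\Xi\subseteq\Pi$ determines a parabolic subgroup $P_\Xi\supseteq B$, a subgroup $W_\Xi\subseteq W$ and a subsystem $\Sigma_\Xi\subseteq\Sigma$. Every parabolic subgroup containing $T$ is of this form for some $B$. The second standing hypothesis of \cite{CZZ3} is the following.

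\begin{ass} \label{regular_ass}
For every root $\alpha$, the element $x_\alpha$ is not a zero divisor in $S$.
\end{ass}

Thus $S$ is a subring of $Q=S[1/x_\alpha\mid\alpha\in\Sigma]$. Let $Q_W$ be the free left $Q$-module with basis $(\delta_w)_{w\in W}$, with the product $q\delta_w\,q'\delta_{w'}=qw(q')\delta_{ww'}$. For $\alpha\in\Sigma$, put
\[
X_\alpha=\tfrac1{x_\alpha}(1-\delta_{s_\alpha}),\qquad Y_\alpha=\tfrac1{x_{-\alpha}}+\tfrac1{x_\alpha}\delta_{s_\alpha}.
\]
A \emph{word} is a possibly empty sequence $I=(\alpha_1,\dots,\alpha_l)$ of simple roots, and we write $Y_I=Y_{\alpha_1}\cdots Y_{\alpha_l}$. The \emph{formal affine Demazure algebra} $\DD$ is the subring of $Q_W$ generated by $S$ and the $X_\alpha$, $\alpha\in\Sigma$. It contains every $\delta_w$, because $\delta_{s_\alpha}=1-x_\alpha X_\alpha$.

Let $Q_{W/W_\Xi}$ be the free $Q$-module with basis $(\delta_{\bar w})_{\bar w\in W/W_\Xi}$, and let $p_\Xi\colon Q_W\to Q_{W/W_\Xi}$ be the $Q$-linear map $\delta_w\mapsto\delta_{\bar w}$. By definition,
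\[
\DD_\Xi=p_\Xi(\DD)\qquad\text{and}\qquad\DPd=\Hom_S(\DD_\Xi,S).
\]

Let $\SPd$ be the ring of functions $W/W_\Xi\to S$, which we view as functions on $W$ that are constant on cosets. For such a function $f$ and for $z=\sum_wq_w\delta_w\in Q_W$, put $\ev fz=\sum_wq_wf(w)\in Q$. The module $\DD_\Xi$ contains the basis $(\delta_{\bar w})$, so $Q\otimes_S\DD_\Xi=Q_{W/W_\Xi}$, and an $S$-linear form on $\DD_\Xi$ extends uniquely to a $Q$-linear form on $Q_{W/W_\Xi}$. Evaluation on the $\delta_{\bar w}$ therefore gives an identification
\begin{equation} \label{dual_eq}
\DPd=\{f\in\SPd\mid\ev fz\in S\text{ for all }z\in\DD\}.
\end{equation}

\begin{lem} \label{span_lem}
The elements $Y_I$, for all words $I$, span $\DD$ as a left $S$-module.
\end{lem}
\begin{proof}
Let $\alpha\in\Sigma$. Since $F(x,y)\equiv x+y \bmod xy$ and $F(x_\alpha,x_{-\alpha})=0$, the element $X_\alpha+Y_\alpha=\frac1{x_\alpha}+\frac1{x_{-\alpha}}$ lies in $S$. So the span $M$ of the $Y_I$ is contained in $\DD$.

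For $m\in\ZZ$ we have $x_{\lambda-m\alpha}=x_\lambda+_F(m\cdot_Fx_{-\alpha})\equiv x_\lambda\bmod x_{-\alpha}$, so $x_{-\alpha}$ divides each $t_i-s_\alpha(t_i)$. It then divides $q-s_\alpha(q)$ for every $q\in S$, because $q(t)-q(t')$ belongs to the ideal of $R\lbr t,t'\rbr$ generated by the $t_i-t_i'$. Hence the identity
\[
Y_\alpha\,q=s_\alpha(q)\,Y_\alpha+\frac{q-s_\alpha(q)}{x_{-\alpha}}
\]
shows that $Y_\alpha M\subseteq M$ for simple $\alpha$, so $M$ is a ring. For simple $\alpha$ it contains $X_\alpha$ and $\delta_{s_\alpha}$. It thus contains every $\delta_w$ and every $X_{w\alpha}=\delta_wX_\alpha\delta_{w^{-1}}$, and $M=\DD$.
\end{proof}

Let $v_1,\dots,v_N$ be the representatives of minimal length of the cosets in $W/W_\Xi$, numbered so that $\ell(v_1)\le\dots\le\ell(v_N)$. Choose a reduced word $I_j$ for each $v_j$. For $v\in W$, put
\[
x_v=\prod_{\beta\in\Sigma^+\cap v\Sigma^-}x_\beta .
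\]
Recall from \cite[Ch.~VI, \S1, no.~6, Cor.~2]{Bou} that if $(\alpha_1,\dots,\alpha_l)$ is a reduced word for $v$, then $\Sigma^+\cap v\Sigma^-$ consists of the $l$ distinct roots $s_{\alpha_1}\cdots s_{\alpha_{r-1}}(\alpha_r)$, $1\le r\le l$.

\begin{lem} \label{leading_lem}
We have $p_\Xi(Y_{I_j})\in\frac1{x_{v_j}}\delta_{\bar v_j}+\sum_{i<j}Q\,\delta_{\bar v_i}$. In particular, if $f\in\SPd$ vanishes at $v_1,\dots,v_{j-1}$, then $\ev f{Y_{I_j}}=f(v_j)/x_{v_j}$.
\end{lem}
\begin{proof}
Write $I_j=(\alpha_1,\dots,\alpha_l)$ and expand the product $Y_{I_j}$. Taking the second summand in every factor gives
$\frac1{x_{\alpha_1}}\delta_{s_{\alpha_1}}\cdots\frac1{x_{\alpha_l}}\delta_{s_{\alpha_l}}=\frac1{x_{v_j}}\delta_{v_j}$.
Any other term is a multiple of some $\delta_u$ with $\ell(u)<\ell(v_j)$. The minimal representative $v_i$ of $uW_\Xi$ is then shorter than $v_j$, so $i<j$.
\end{proof}

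%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Opposite cells and fixed points} \label{cells_sec}

In this section we restrict classes to the fixed points and compute push-forwards there.
\medskip

Write $P=P_\Xi$. The $T$-fixed points of $G/P$ are the points $wP$, indexed by $W/W_\Xi$. For $\xi\in\hh_T(G/P)$, let $\xi(w)\in S$ be its pull-back to $wP$. Restriction to the fixed locus is the homomorphism of $S$-algebras
\[
\imath^*\colon\hh_T(G/P)\to\SPd,\qquad\xi\mapsto\big(w\mapsto\xi(w)\big),
\]
denoted by $\Theta_\Xi\circ\imath_\Xi^*$ in \cite{CZZ3}. We abbreviate $\ev{\imath^*\xi}{z}$ to $\ev\xi z$.

We use the Bruhat decomposition in the following form (see \cite[II.1 and II.13]{Ja}). Let $B^-$ be the Borel subgroup opposite to $B$. The variety $G/P$ is the disjoint union of the orbits $C_j=B^-v_jP/P$. For $w\in W$, the root subgroups give a $T$-equivariant isomorphism from the open set $wB^-P/P$ to the representation
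\begin{equation} \label{chart_eq}
\bigoplus_{\beta\in w(\Sigma^-\setminus\Sigma_\Xi)}L_\beta .
\end{equation}
It takes $wP$ to the origin, and the orbit $B^-wP/P$ to the sum of those $L_\beta$ for which $\beta$ is negative.

By minimality, $v_j$ maps $\Sigma^-\cap\Sigma_\Xi$ into $\Sigma^-$. So the weights of the normal space to $C_j$ at $v_jP$ are exactly the roots in $\Sigma^+\cap v_j\Sigma^-$. This space has dimension $\ell(v_j)$ and top Chern class $x_{v_j}$.

\begin{prop} \label{cells_prop}
The map $\imath^*$ is injective, and $\hh_T(G/P)$ has an $S$-basis $\xi_1,\dots,\xi_N$ such that
\[
\xi_j(v_i)=0\ \text{ for }i<j\qquad\text{and}\qquad\xi_j(v_j)=x_{v_j}.
\]
\end{prop}
\begin{proof}
The boundary of an orbit is a union of orbits of larger codimension. Hence $U_j=C_1\cup\dots\cup C_j$ is open in $G/P$, and $C_j=U_j\setminus U_{j-1}$ is closed in $U_j$. By A4 and A3, we have exact sequences
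\[
S=\hh_T(C_j)\longrightarrow\hh_T(U_j)\longrightarrow\hh_T(U_{j-1})\longrightarrow0 .
\]
All the restriction maps are surjective, so the image of $1\in S$ in $\hh_T(U_j)$ extends to a class on $U_N=G/P$. Let $\xi_j$ be any such extension. It vanishes on $U_{j-1}$, and $\xi_j(v_j)=x_{v_j}$ by A8. By induction on $j$, starting from $U_0=\emptyset$, the restrictions of $\xi_1,\dots,\xi_j$ generate $\hh_T(U_j)$. Finally, the matrix $(\xi_j(v_i))$ is triangular and its diagonal entries are not zero divisors. So the generators $\xi_j$ have linearly independent images under $\imath^*$, which proves both assertions.
\end{proof}

Let $\varepsilon_\Xi(w)=\prod_{\beta\in w(\Sigma^-\setminus\Sigma_\Xi)}x_\beta$ be the top Chern class of \eqref{chart_eq}, that is, of the tangent space at $wP_\Xi$. It is a unit of $Q$.

\begin{lem} \label{push_lem}
Let $\Xi'\subseteq\Xi$ and let $\pi\colon G/P_{\Xi'}\to G/P_\Xi$ be the projection. For any $\xi\in\hh_T(G/P_{\Xi'})$ and $w\in W$, we have
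\[
(\pi_*\xi)(w)=\sum_{u\in wW_\Xi/W_{\Xi'}}\frac{\varepsilon_\Xi(u)}{\varepsilon_{\Xi'}(u)}\,\xi(u).
\]
\end{lem}
\begin{proof}
Let $[u]_\Xi\in\hh_T(G/P_\Xi)$ be the push-forward of $1$ from the point $uP_\Xi$. Its value is $\varepsilon_\Xi(u)$ at this point by A8, and $0$ at the other fixed points by A3. Since $\imath^*$ is injective and remains so after localization, we have
\[
\xi=\sum_{u\in W/W_{\Xi'}}\frac{\xi(u)}{\varepsilon_{\Xi'}(u)}\,[u]_{\Xi'}\qquad\text{in }Q\otimes_S\hh_T(G/P_{\Xi'}).
\]
Apply $\pi_*$, which sends $[u]_{\Xi'}$ to $[u]_\Xi$, and evaluate at $w$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The image of the restriction map} \label{main_sec}

We can now compare the two sides. For a simple root $\alpha$, let $\pi_\alpha\colon G/B\to G/P_{\{\alpha\}}$ be the projection, and let $A_\alpha=\pi_\alpha^*(\pi_\alpha)_*$, an operator on $\hh_T(G/B)$.

\begin{lem} \label{integral_lem}
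For any $\xi\in\hh_T(G/B)$ and any word $I=(\alpha_1,\dots,\alpha_l)$, we have
\[
\ev\xi{Y_I}=(A_{\alpha_1}\cdots A_{\alpha_l}\xi)(e)\in S,
\]
where $e$ is the identity of $W$.
\end{lem}
\begin{proof}
Since $\varepsilon_\emptyset(u)=x_{-u\alpha}\,\varepsilon_{\{\alpha\}}(u)$, Lemma~\ref{push_lem} gives
\[
(A_\alpha\xi)(w)=\frac{\xi(w)}{x_{-w\alpha}}+\frac{\xi(ws_\alpha)}{x_{w\alpha}}=\ev\xi{\delta_wY_\alpha}.
\]
By $Q$-linearity, $\ev\xi{zY_\alpha}=\ev{A_\alpha\xi}z$ for all $z\in Q_W$. Apply this $l$ times.
\end{proof}

\begin{theo} \label{main_theo}
Under Assumptions~\ref{complete_ass} and~\ref{regular_ass}, for every $\Xi\subseteq\Pi$, the homomorphism of $S$-algebras $\imath^*\colon\hh_T(G/P_\Xi)\to\SPd$ is injective and its image is $\DPd$.
\end{theo}
\begin{proof}
Injectivity is part of Proposition~\ref{cells_prop}. A class on $G/P_\Xi$ and its pull-back to $G/B$ define the same function on $W$. By Lemmas~\ref{integral_lem} and~\ref{span_lem}, this function satisfies the condition in \eqref{dual_eq}. So the image is contained in $\DPd$.

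Conversely, suppose that $f\in\DPd$ vanishes at $v_1,\dots,v_{j-1}$; for $j=1$ this is no condition. The element $c=\ev f{Y_{I_j}}$ lies in $S$, and $f(v_j)=c\,x_{v_j}$ by Lemma~\ref{leading_lem}. Hence $f-c\,\imath^*\xi_j$ is an element of $\DPd$ that vanishes at $v_1,\dots,v_j$. After $N$ such steps we reach the zero function, so every $f\in\DPd$ is in the image.
\end{proof}

\begin{rem}
Assumption~\ref{regular_ass} cannot be dropped. If $cx_\alpha=0$ with $c\ne0$, we may take $\alpha$ negative, since $x_\alpha$ divides $x_{-\alpha}$. The class $c\,[e]_\emptyset$ on $G/B$ then vanishes at all fixed points, although its push-forward to $\pt$ is $c$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bases, duality and invariants} \label{cons_sec}

We end by deducing some results of \cite{CZZ1,CZZ2,CZZ3} from the theorem. Push-forwards have already been described in Lemma~\ref{push_lem}. By Proposition~\ref{cells_prop}, Lemma~\ref{leading_lem} and the theorem, the matrix
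\begin{equation} \label{matrix_eq}
\big(\ev{\xi_j}{Y_{I_i}}\big)_{1\le i,j\le N}
\end{equation}
is unitriangular with entries in $S$, hence invertible over $S$.

\begin{cor}
The elements $y_i=p_\Xi(Y_{I_i})$ form an $S$-basis of $\DD_\Xi$. The coproduct $\triangle(\delta_{\bar w})=\delta_{\bar w}\otimes\delta_{\bar w}$ of $Q_{W/W_\Xi}$ restricts to $\DD_\Xi$, and $\imath^*\colon\hh_T(G/P_\Xi)\to\DPd$ is a ring isomorphism for the dual product.
\end{cor}
\begin{proof}
The $y_i$ form a $Q$-basis of $Q_{W/W_\Xi}$ by Lemma~\ref{leading_lem}. The dual basis $(f_i)$ lies in $\DPd$, because \eqref{matrix_eq} is invertible. The product dual to $\triangle$ is the pointwise one, and $f_if_j\in\DPd$ by the theorem. So for $z\in\DD_\Xi$, the expansions $z=\sum_if_i(z)\,y_i$ and $\triangle z=\sum_{i,j}(f_if_j)(z)\,y_i\otimes y_j$ have coefficients in $S$.
\end{proof}

Let $\int$ denote push-forward to $\pt$ and let $\pi\colon G/B\to G/P_\Xi$ be the projection. For a word $I=(\alpha_1,\dots,\alpha_l)$, put $\zeta_I=\pi_*A_{\alpha_l}\cdots A_{\alpha_1}[e]_\emptyset$. These are the Bott--Samelson classes of \cite[\S7]{CZZ3}.

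\begin{cor}
The pairing $(\xi,\eta)\mapsto\int\xi\eta$ on $\hh_T(G/P_\Xi)$ is perfect, and the classes $\zeta_{I_1},\dots,\zeta_{I_N}$ form an $S$-basis.
\end{cor}
\begin{proof}
By the projection formula, $\pi_*$ is adjoint to $\pi^*$ and each $A_\alpha$ is self-adjoint. So Lemma~\ref{integral_lem} gives $\int\xi\zeta_I=\ev\xi{Y_I}$. The invertible matrix \eqref{matrix_eq} is thus the product of the matrix of coordinates of the $\zeta_{I_i}$ in the basis $(\xi_j)$ and the Gram matrix of that basis. Both factors are therefore invertible.
\end{proof}

\begin{cor}
The map $\pi^*\colon\hh_T(G/P_\Xi)\to\hh_T(G/B)$ is injective. Its image consists of the classes $\xi$ such that $\xi(wu)=\xi(w)$ for all $w\in W$ and $u\in W_\Xi$.
\end{cor}
\begin{proof}
Apply the theorem to $\Xi$ and to $\emptyset$, and compare the two sets \eqref{dual_eq}.
\end{proof}

\begin{cor}
Suppose that $x_\beta$ is not a zero divisor in $S/(x_\alpha)$ whenever $\alpha\ne\beta$ are positive roots. Then $\imath^*\hh_T(G/B)$ is the set of functions $f\colon W\to S$ such that $x_\alpha$ divides $f(w)-f(s_\alpha w)$ for all $\alpha\in\Sigma$ and $w\in W$.
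\end{cor}
\begin{proof}
The conditions say that $\ev f{X_\alpha\delta_w}\in S$, so they are necessary. Suppose that $f$ satisfies them and vanishes at $v_1,\dots,v_{j-1}$, with $\Xi=\emptyset$. For $\beta\in\Sigma^+\cap v_j\Sigma^-$ we have $\ell(s_\beta v_j)<\ell(v_j)$, so $x_\beta$ divides $f(v_j)$. By the hypothesis, $x_{v_j}$ divides $f(v_j)$. Subtract a multiple of $\imath^*\xi_j$ and continue as in the proof of the theorem.
\end{proof}

Conditions on $R$, $F$ and the root datum that ensure this last hypothesis are listed in \cite[Lemma~2.7]{CZZ2}.

\end{document}
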